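\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\st}{\leq_{\mathrm{st}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Stochastic inequalities for weighted sums via planar convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y_i$ be i.i.d.\ positive random variables and let $p,q>1$ be conjugate exponents. Under a log-concavity condition, Yu [\textit{Bernoulli} \textbf{17} (2011) 1044--1053] proved that $\sum a_iY_i$ increases stochastically as $(a_1^q,\ldots,a_n^q)$ decreases in the majorization order. We give a short proof under his full hypothesis. After an incomplete beta change of variables, the theorem follows from the fact that parallel chords of a centrally symmetric convex set in the plane get shorter away from the center. The same fact gives Yu's companion inequality for the logarithms of the weights.
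\end{abstract}

\section{Main results and examples}

The purpose of this note is to simplify the proof of a comparison theorem of Yu \cite{Yu} for weighted sums. Throughout, $Y_1,\ldots,Y_n$ are i.i.d.\ with density $f$ on $(0,\infty)$. We write $X\st Y$ when $\Pr(X>t)\leq\Pr(Y>t)$ for every real $t$.

For $a,b\in\R^n$, the \textit{majorization} relation $a\prec b$ means that the $k$ largest entries of $a$ add up to at most the $k$ largest entries of $b$ for every $k$, with equality for $k=n$; see \cite{MO}. Powers and logarithms of vectors are taken coordinatewise. A non-negative function is \textit{log-concave} if its logarithm, which may take the value $-\infty$, is concave. Monotonicity is meant in the weak sense.

We first state the two theorems of \cite{Yu} and compare the available proofs. Section~\ref{proofs} derives both theorems from one elementary lemma. The convexity statement needed for Theorem~\ref{thm2} is verified in the Appendix.

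\begin{theorem}[Yu]\label{thm1}
Suppose that $f(\mathrm{e}^x)$ is log-concave in $x\in\R$. For $a,b\in(0,\infty)^n$,
\begin{equation}\label{ineq1}
\log a\prec\log b\quad\Longrightarrow\quad \sum a_iY_i\st\sum b_iY_i.
\end{equation}
\end{theorem}

\begin{theorem}[Yu]\label{thm2}
Let $p>1$ and $p^{-1}+q^{-1}=1$. Suppose that
\begin{equation}\label{lc}
x^{\min\{0,\,2/p-1\}}f(x^{1/p})\quad\text{is log-concave in }x>0.
\end{equation}
For $a,b\in[0,\infty)^n$,
\begin{equation}\label{ineq2}
a^q\prec b^q\quad\Longrightarrow\quad \sum b_iY_i\st\sum a_iY_i.
\end{equation}
Equivalently, $\Pr(\sum a_iY_i\leq t)$ is Schur-convex in $a^q$ for every $t>0$.
\end{theorem}

Theorem~\ref{thm2} is the difficult one. For $p=2$, comparisons of this kind go back to Dalal and Fortini \cite{DF}. Karlin and Rinott \cite{KR} treated the range $0<p<1$ by applying the Pr\'ekopa--Leindler inequality to the sections of a convex set. Their method gives a short proof of Theorem~\ref{thm1}, and also of (\ref{ineq2}) when $Y_i^p$ has a log-concave density; see \cite{Yu} and Pan, Xu and Hu \cite{PXH}. That assumption is strictly stronger than (\ref{lc}), and Yu remarked that the method appeared hard to extend to (\ref{lc}).

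The only earlier proof under (\ref{lc}) that we know is Yu's. It differentiates the distribution function with respect to a weight and matches the negative and positive parts of the resulting integral by an implicitly defined map. It then needs interlacing inequalities for the matched points and a Jacobian bound, the latter obtained separately for $p\leq2$ and $p>2$.

We show that the convex-set method does work under (\ref{lc}), in suitable coordinates. This removes the differentiation of probabilities, the matching map and the estimates attached to it. The ranges $p\leq2$ and $p\geq2$ become mirror images, and the Pr\'ekopa--Leindler inequality is not needed. The new ingredient is Claim~\ref{claim}. The reduction to two summands follows Proschan \cite{Pro} and Yu, and Lemma~\ref{lem} is a planar form of the classical argument of Brunn and Anderson \cite{And}. The divided difference in (\ref{slope}) also appears in Yu's Jacobian bound.

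The following example shows what (\ref{lc}) adds to the log-concave case.

\begin{corollary}\label{cor}
Let $p>1$, $\nu>0$ and $f(y)\propto y^{\nu-1}\mathrm{e}^{-y^p}$. Then (\ref{ineq1}) holds. If $\nu\geq\max\{1,p-1\}$, then (\ref{ineq2}) holds too.
\end{corollary}

Both hypotheses are checked by substitution, whereas $Y_i^p$ has a log-concave density only for $\nu\geq p$. As noted in \cite{Yu}, the case $\nu=p$ settles Hitczenko's conjecture \cite{Hit} on Weibull variables, and the case $p=2$ covers the generalized Rayleigh variables studied by Hu and Lin \cite{HL}.

\section{Proofs}\label{proofs}

It is enough to prove both theorems for $n=2$. Indeed, if $v\prec v'$, then $v$ is reached from $v'$ in finitely many steps, each replacing two coordinates by a pair that they majorize (\cite{MO}, Lemma~2.B.1). Adding an independent variable to both sides preserves $\st$.

\begin{lemma}\label{lem}
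Let $K\subset\R^2$ be convex with $K=-K$, and let $\rho(z)\geq0$ be a decreasing function of $|z|$. Then $\int 1_K(x,z)\rho(z)\dd z$ is a decreasing function of $|x|$.
\end{lemma}

\begin{proof}
Since $\rho=\int_0^\infty 1_{\{\rho>y\}}\dd y$, we may assume that $\rho=1_I$ for an interval $I=-I$. The integral is then the length of the interval $J_x=\{z\in I:(x,z)\in K\}$, and $J_{-x}=-J_x$. Suppose that $J_x$ is non-empty and $|x'|\leq|x|$. Write $x'=\lambda x+(1-\lambda)(-x)$ with $\lambda\in[0,1]$. By convexity, $J_{x'}$ contains $\lambda J_x+(1-\lambda)J_{-x}$, an interval of the same length as $J_x$.
\end{proof}

Theorem~\ref{thm1} shows the method in its simplest form.

\begin{proof}[Proof of Theorem~\ref{thm1}]
After rescaling the weights, we must show that $\Pr(\mathrm{e}^xY_1+\mathrm{e}^{-x}Y_2\leq t)$ decreases in $|x|$. Write $Y_1=\mathrm{e}^{S+Z}$ and $Y_2=\mathrm{e}^{S-Z}$. The density of $(S,Z)$ is $2\mathrm{e}^{2s}f(\mathrm{e}^{s+z})f(\mathrm{e}^{s-z})$. It is even and log-concave in $z$, and so decreases in $|z|$. Also
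\[
\mathrm{e}^xY_1+\mathrm{e}^{-x}Y_2=2\mathrm{e}^S\cosh(x+Z).
\]
Apply Lemma~\ref{lem} to $K=\{(x,z):2\mathrm{e}^s\cosh(x+z)\leq t\}$ and integrate over $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
After rescaling the weights, we must show that, for $t>0$,
\[
h(\beta)=\Pr\bigl(\beta^{1/q}Y_1+(1-\beta)^{1/q}Y_2\geq t\bigr),\qquad 0\leq\beta\leq1,
\]
decreases in $|\beta-1/2|$. Put
\[
\gamma=\min\{1/p,1/q\},\qquad T(u)=\int_{1/2}^u[v(1-v)]^{-\gamma}\dd v,\qquad 0\leq u\leq1.
\]
The function $T$ is continuous and strictly increasing, and $T(1-u)=-T(u)$.

Write the density of $Y_i^p$ as $x^{-\gamma}g(x)$, so that $g(x)=p^{-1}x^{\gamma-1/q}f(x^{1/p})$. Since $\gamma-1/q=\min\{0,2/p-1\}$, condition (\ref{lc}) says exactly that $g$ is log-concave. Let
\[
S=Y_1^p+Y_2^p,\qquad U=Y_1^p/S,\qquad Z=T(U).
\]
The density of $(S,U)$ is $s^{1-2\gamma}\,T'(u)\,g(su)\,g(s(1-u))$. Hence that of $(S,Z)$ is
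\[
\rho_s(z)=s^{1-2\gamma}g(su)\,g(s(1-u)),\qquad z=T(u),\quad 0<u<1,
\]
and zero for other $z$. The right side is log-concave in $u$ and symmetric about $1/2$, so $\rho_s(z)$ decreases in $|z|$.

The weighted sum equals $S^{1/p}H(\beta,U)$, where
\[
H(\beta,u)=\beta^{1/q}u^{1/p}+(1-\beta)^{1/q}(1-u)^{1/p}.
\]
The following fact is proved in the Appendix.

\begin{claim}\label{claim}
For every $\tau>0$, the set
\[
K(\tau)=\bigl\{(T(\beta),T(u)):\ \beta,u\in[0,1],\ H(\beta,u)\geq\tau\bigr\}
\]
is convex and symmetric about the origin.
\end{claim}

Now
\[
h(\beta)=\int_0^\infty\!\int 1_{K(ts^{-1/p})}\bigl(T(\beta),z\bigr)\,\rho_s(z)\dd z\dd s.
\]
By Lemma~\ref{lem}, the inner integral decreases in $|T(\beta)|$, that is, in $|\beta-1/2|$. Therefore so does $h(\beta)$.
\end{proof}

\begin{remark}
When $p=q=2$, we have $T(u)=\arcsin(2u-1)$ and $H(\beta,u)=\cos\frac12(T(\beta)-T(u))$. Then $K(\tau)$ is a strip intersected with a square, and the proof amounts to rotating an arc of a circle. In general, the change of variables $T$ absorbs the factor $x^{-\gamma}$ that can spoil the log-concavity of the density of $Y_i^p$. Claim~\ref{claim} says that the convexity of $\{H\geq\tau\}$ survives this change.
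\end{remark}

\appendix
\section*{Appendix: Proof of Claim~\ref{claim}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\theHequation}{A.\arabic{equation}}

Symmetry follows from $H(1-\beta,1-u)=H(\beta,u)$. Exchanging $p$ and $q$ leaves $T$ unchanged and reflects $K(\tau)$ in the diagonal, so we may assume that $q\geq2$, and then $\gamma=1/q$. By the weighted arithmetic--geometric mean inequality, $H\leq1$, with equality exactly when $u=\beta$. Thus $K(\tau)$ is a segment or is empty for $\tau\geq1$, and we may assume that $\tau<1$.

As a sum of weighted geometric means, $H$ is concave on $[0,1]^2$. So $\{H\geq\tau\}$ is a compact convex set containing the diagonal, and its upper boundary
\[
r(\beta)=\max\{u\in[0,1]:H(\beta,u)\geq\tau\}
\]
is continuous and concave on $[0,1]$. Define $R$ by $R(T(\beta))=T(r(\beta))$. By symmetry,
\[
K(\tau)=\{(x,z):|x|\leq T(1),\ -R(-x)\leq z\leq R(x)\}.
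\]
It therefore suffices to show that $R$ is concave.

Since $H(\beta,1)=\beta^{1/q}$, we have $r(\beta)=1$ for $\beta\geq\tau^q$. For $0<\beta<\tau^q$, we have $\beta<r(\beta)<1$ and $H(\beta,r(\beta))=\tau$. On this range put
\[
A=\biggl(\frac{r(\beta)}{\beta}\biggr)^{1/q},\qquad
B=\biggl(\frac{1-r(\beta)}{1-\beta}\biggr)^{1/q},
\]
so that $A>1>B>0$. \emph{Both $A$ and $B$ decrease in $\beta$}, because $r$ is concave with $r(0)\geq0$ and $r(1)=1$.

At the point $(\beta,r(\beta))$, using $q/p=q-1$,
\[
\frac{\partial H}{\partial\beta}=\frac{A^{q-1}-B^{q-1}}{q},\qquad
\frac{\partial H}{\partial u}=-\frac{A-B}{pAB}<0,\qquad
\frac{T'(r(\beta))}{T'(\beta)}=\frac1{AB}.
\]
Implicit differentiation of $H(\beta,r(\beta))=\tau$ now gives
\begin{equation}\label{slope}
R'(T(\beta))=\frac{r'(\beta)}{AB}
=\frac{A^{q-1}-B^{q-1}}{(q-1)(A-B)}
=\int_0^1\bigl(\lambda A+(1-\lambda)B\bigr)^{q-2}\dd\lambda.
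\end{equation}
The last expression is positive, and it decreases in $\beta$ because $q\geq2$. So $R$ is increasing and concave to the left of $T(\tau^q)$, and constant to the right. Being continuous, it is concave. \qed

\end{document}
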